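\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\uE}{u^E}
\newcommand{\OMep}{\Omega^\ep}
\newcommand{\e}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title[Failure of the limit past a small obstacle]{Failure of the vanishing viscosity limit for unforced flows in the presence of one small obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

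\begin{document}

\begin{abstract}
We study planar incompressible flow past a fixed disk whose radius tends to zero. Viscous no-slip flows are known to approach the smooth Euler flow in the full plane if the initial velocities converge in $L^2$ and the radius is at most a small multiple of the viscosity. We show that a small obstacle is not harmless in general. We construct smooth, unforced Euler flows outside the disk whose initial velocities converge in $L^2$, but which stay away from the full-plane flow at all small positive times. The same happens for the unforced Navier-Stokes equations with Navier friction, for any slip length that is large compared with the viscosity. For no-slip conditions, the small-obstacle limit therefore fails unless the classical vanishing viscosity limit fails outside a fixed disk.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the joint limit of vanishing viscosity and vanishing obstacle size for incompressible flow in the plane, when the obstacle is much larger than the viscosity.

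A body of size $\ep$ in a stream of unit speed is expected to feel a drag of order $\ep$ when the viscosity $\nu$ is small. Its wake may be turbulent, but it should carry almost no energy. One thus expects the flow to converge, as $\ep,\nu\to0$, to the solution of the Euler equations in the full plane, whatever the size of the local Reynolds number $\ep/\nu$. This is a theorem when $\ep/\nu$ is small enough, both for one obstacle \cite{ILN09} and for a dilute porous medium \cite{LM16}. The only hypothesis on the initial velocities is that they converge in $L^2$. In \cite{ILN09}, weakening and eventually removing the smallness condition is put forward as the most physically interesting problem left open.

We show that the expectation is false for ideal fluids and for viscous fluids with Navier friction. An initial perturbation of arbitrarily small energy can use an arbitrarily small disk as a point of support, and extract a fixed amount of energy from the stream. No external force is involved. For no-slip conditions our unforced result is conditional: see Theorem~\ref{th:NS}(b).

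The proof has two parts. First we find a mean flow and a Reynolds stress that grow from almost nothing, and whose energy is supplied by the drag on the disk. Then we approximate them by exact smooth solutions. Convex integration does not suffice for this, because it gives either rough solutions or smooth flows with a residual force. We remove that force by adding one very small and fast vortex dipole. It bounces among many weak vortices, in a prescribed order, and pushes each of them along the required path. The initial datum that produces this motion is found by a topological argument.

The paper is organized as follows. The rest of the introduction reviews earlier work and states the results. Section~\ref{sec:prelim} contains a confinement lemma and the statement of the approximation theorem, Theorem~\ref{th:real}. In Section~\ref{sec:drag} we build the mean flow and deduce the main results. Theorem~\ref{th:real} is proved in Section~\ref{sec:lattice}, where the weak vortices are set up, and in Section~\ref{sec:dipole}, where the dipole is added.

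We identify $\R^2$ with $\mathbb{C}$, and write $x^\perp=(-x_2,x_1)$ and $K(x)=x^\perp/(2\pi|x|^2)$. The $L^p$ norm is $\|\cdot\|_p$. Velocities are extended by zero inside the obstacle. The constants $c,C>0$ may change from line to line.

\subsection{The exterior domain}

The fluid occupies
\[
\OMep:=\{x\in\R^2:\ |x|>\ep\}.
\]
For ideal flows with fixed smooth initial vorticity and no circulation, a shrinking obstacle has no effect in the limit \cite{ILN03}. The same is true of a sufficiently dilute lattice \cite{BLM}.

For viscous flows, Iftimie, Lopes Filho and Nussenzveig Lopes \cite[Theorem 1]{ILN09} proved convergence in $L^\infty(0,T;L^2)$ if $\ep\le C_1\nu$ and the initial velocities converge in $L^2$. Lacave and Mazzucato \cite[Theorem 4.1]{LM16} obtained a stability estimate of the same kind for a lattice of obstacles. H\"ofer \cite{Hofer} identified the effective equations in three dimensions. Recent extensions cover random media \cite{HH1}, measure-valued limits \cite{HH2} and variable density \cite{HS}. All these viscous results assume that the local Reynolds number is small.

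Without an obstacle, a smooth Euler flow is stable under $L^2$-small perturbations of the data, even among measure-valued solutions \cite{BDS}. The instability found here is thus caused by the disk alone.

Several ingredients are adapted from earlier work. Subsolutions and their approximation by fast waves come from convex integration \cite{Nash,DS,SW}, and the temporal corrector of Subsection~\ref{sec:waves} follows \cite{CL}. Shnirelman \cite{Shn} studied the steering of ideal flows by small forces. Dorsz and Glass \cite{DG} control a system of point vortices by one extra vortex, whose trajectory is imposed; our dipole is instead part of the solution. The scattering of a dipole by a third vortex is classical, see \cite{AGO}. Lemma~\ref{lem:conf} belongs to the theory started in \cite{MP}. It combines high moments, as in \cite{ISG}, with energy stability, as in \cite{Meyer}.

\subsection{Fluid equations and initial data}

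Fix $\omega_0\in C_c^\infty(\R^2)$ and $u_0:=K*\omega_0$, and assume that
\begin{equation}\label{hyp}
\int\omega_0=0,\qquad u_0(0)\neq0.
\end{equation}
The first condition gives finite energy. The second says that the obstacle is not placed at a stagnation point. Let $\uE$ be the smooth solution in $\R^2$, with datum $u_0$, of the Euler equations
\begin{equation}\label{eq:Euler}
\pa_tu+u\cdot\nabla u+\nabla p=0,\qquad \dive u=0.
\end{equation}
In $\OMep$ we add the condition $u\cdot\hat n=0$ on $\pa\OMep$. We also consider the Navier-Stokes equations
\begin{equation}\label{eq:NS}
\pa_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=0,\qquad\dive u=0\quad\text{in }\OMep,
\end{equation}
either with the no-slip condition $u=0$, or with the Navier condition
\begin{equation}\label{eq:Navier}
u\cdot\hat n=0,\qquad \big(2\nu\,Du\,\hat n+\alpha u\big)_{\rm tan}=0\quad\text{on }\pa\OMep .
\end{equation}
Here $\hat n$ is the outer normal to $\OMep$, $Du$ is the symmetric gradient, and $\nu/\alpha$ is the slip length. Solutions of \eqref{eq:NS} are weak solutions that satisfy the energy inequality.

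The classical problem for a fixed no-slip boundary \cite{Kato} asks in particular whether the following statement is true.
\begin{itemize}
\item[(K)] For every $T>0$ and every smooth finite-energy Euler flow in $\Omega^1$ whose vorticity has compact support in $\Omega^1$, the no-slip solutions with the same initial velocity converge to it in $L^\infty(0,T;L^2)$ as $\nu\to0$.
\end{itemize}
In the half-plane, the analogous statement holds for short times \cite{Mae}.

\subsection{Main results}

\begin{theorem}\label{th:Euler}
Assume \eqref{hyp}. There exist $T,c>0$ and, for every small $\ep$, a smooth finite-energy solution $u^\ep$ of \eqref{eq:Euler} in $\OMep$, with zero circulation around the disk and vorticity compactly supported in $\OMep$, such that
\[
\lim_{\ep\to0}\|u^\ep(0)-u_0\|_2=0,\qquad \|u^\ep(t)-\uE(t)\|_2\ge ct\quad\text{for }0\le t\le T .
\]
\end{theorem}

\begin{theorem}\label{th:NS}
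In each of the three cases below there is $\nu_*(\ep)>0$ with the following property. For any choice of viscosities $\nu=\nu(\ep)\le\nu_*(\ep)$, there are solutions $u^{\nu,\ep}$ such that
\[
\lim_{\ep\to0}\|u^{\nu,\ep}(0)-u_0\|_2=0,\qquad
\liminf_{\ep\to0}\|u^{\nu,\ep}(t)-\uE(t)\|_2\ge ct\quad\text{for }0\le t\le T .
\]
\begin{enumerate}
\item[(a)] The equations \eqref{eq:NS} and \eqref{eq:Navier}, for any given $\alpha=\alpha(\nu)\ge0$ that tends to $0$ with $\nu$.
\item[(b)] The equations \eqref{eq:NS} with the no-slip condition, provided that {\rm(K)} holds.
\item[(c)] The equations \eqref{eq:NS} with the no-slip condition and a force of norm at most $\ep$ in $L^\infty(0,T;L^2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\renewcommand{\labelenumi}{\roman{enumi})}
\item Case (a) allows slip lengths as small as $\nu|\ln\nu|$, which are negligible compared with the radius of the disk.
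\item By (b), the statement (K) and the theorem of \cite{ILN09} without its smallness condition cannot both be true. By (c), that condition cannot be removed by any argument that tolerates small forces, as the energy method does.
\item In all cases $\|u^{\nu,\ep}(t)\|_2\to\|u_0\|_2=\|\uE(t)\|_2$. Hence, for $0<t\le T$, no subsequence converges to $\uE(t)$ even weakly. In (a) and (b) the energy dissipation tends to zero, so Kato's criterion \cite{Kato} has no analogue for a shrinking obstacle.
\item Our initial vorticities are not bounded uniformly in $\ep$. There is no conflict with \cite{ILN03}.
\end{enumerate}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

In this section $\Omega=\Omega^1$.

\subsection{Point vortices outside the disk}

For $\omega\in C_c^\infty(\Omega)$, set
\[
K_\Omega[\omega](x):=\int\big(K(x-y)+K^\sharp(x,y)\big)\omega(y)\,dy,\qquad K^\sharp(x,y):=K(x)-K(x-y/|y|^2).
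\]
This is the divergence-free field with curl $\omega$ that is tangent to $\pa\Omega$, vanishes at infinity and has zero circulation. It lies in $L^2$ if $\int\omega=0$. Such data give global smooth Euler flows \cite{Kikuchi}. By Yudovich's uniqueness argument, the velocity and the particle paths depend continuously on the initial vorticity.

For points $X=(X_i)$ with circulations $\gamma_i$, put
\begin{gather*}
U_i(X):=\sum_{j\ne i}\gamma_jK(X_i-X_j)+\sum_j\gamma_jK^\sharp(X_i,X_j),\\
H(X):=-\frac1{2\pi}\sum_{i<j}\gamma_i\gamma_j\ln|X_i-X_j|+\frac1{4\pi}\sum_{i,j}\gamma_i\gamma_j\ln\Big|1-\frac1{X_i\overline{X_j}}\Big| .
\end{gather*}
Then $\nabla_iH=\gamma_iU_i^\perp$, so $H$ is conserved by the system $\dot X_i=U_i$.

\subsection{Confinement of concentrated vortices}

For a probability density $\mu\le1/(\pi a^2)$, let $\mathcal D(\mu)$ be the value of $\iint\ln|z-z'|\,d\mu\,d\mu$ minus its value for the uniform density on a disk of radius $a$. By Riesz's rearrangement inequality, $\mathcal D\ge0$. Fix a smooth radial density $\mu_a\le1/(\pi a^2)$, supported in $B(0,2a)$, with $\mathcal D(\mu_a)\le a^2$. A \emph{blob} at $X_i$ is the vorticity $\gamma_i\mu_a(\cdot-X_i)$. If the blobs are disjoint and $\sum\gamma_i=0$, the mean value property shows that their kinetic energy is $H(X)$ plus a constant.

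\begin{lemma}\label{lem:conf}
Let the initial vorticity be a sum of $N$ blobs with $0<|\gamma_i|\le1$, and let $X_i(t)$ be the centers of mass of the transported blobs. Suppose that $|X_i-X_j|\ge b$ for $i\ne j$ and $|X_i|\ge3/2$ on $[0,t_1]$, where $t_1\le T$. Put $B=N+1/b+\max1/|\gamma_i|$. There is an absolute constant $k$ such that, if $a\le\min(B^{-k},a_0(T))$, then on $[0,t_1]$ the $i$-th blob is supported in $B(X_i,a^{1/4})$, and
\[
|\dot X_i-U_i(X)|\le a .
\]
\end{lemma}

\begin{proof}
By continuity, we may assume the bound on the supports and improve it. Fix $i$. Let $z=x-X_i$, let $\mu(t,z)$ be the normalized density of the blob, and put $I=\int|z|^2d\mu$. Note that $\int z\,d\mu=0$.

Let $E$ be the velocity minus $\gamma_iK*\mu$. Near the blob, the space derivatives of $E$ are bounded by a power of $B$. So are those of $\pa_tE$: the velocity that a blob induces on itself enters $\pa_tE$ only through a double integral, which is bounded after symmetrization. The particles therefore obey
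\[
\dot z=\gamma_i\big(K*\mu+\nabla^\perp\Psi+\mathbf c(t)\big),
\]
where $\gamma_i\nabla^\perp\Psi=E(X_i+z)-E(X_i)$ and
\[
|\Psi|+|\pa_t\Psi|\le\Lambda|z|^2,\qquad|\nabla^2\Psi|\le\Lambda,\qquad|\mathbf c|\le\Lambda I,\qquad\Lambda\le a^{-1/100}.
\]

\emph{Step 1: $I\le Ca^2$.} We claim that, if $\mathcal D\le1$, the mass $m$ outside some ball $B(z_0,C_2a)$ is at most $\mathcal D$. Scale to $a=1$. The negative part of the logarithm has bounded potential. So there is $z_0$ in the support with $\int\ln_+|z_0-z'|d\mu\le C$, and $B(z_0,C_1)$ carries mass at least $9/10$. By Riesz's inequality, the part of $\mu$ in $B(z_0,C_2)$ contributes to the double integral at least the minimal value minus $Cm$. The other terms contribute at least $m\big(\frac9{10}\ln(C_2-C_1)-C\big)$. The claim follows for $C_2$ large, and it gives $I\le Ca^2+C\mathcal Da^{1/2}$.

On the other hand, a direct computation gives
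\[
\frac d{dt}\Big(\frac{\mathcal D}{4\pi}+\int\Psi\,d\mu\Big)=\int\pa_t\Psi\,d\mu+\gamma_i\mathbf c\cdot\int\nabla\Psi\,d\mu=O(\Lambda I).
\]
Thus $\mathcal D\le a^2+C\Lambda\sup I\le1$. The two estimates yield $I\le Ca^2$.

\emph{Step 2: a high moment.} Let $\varphi=\frac1{2\pi}\ln|z|+\Psi$ and $G=e^{32\pi\varphi}$. Then $G$ is comparable to $|z|^{16}$, $|\nabla^jG|\le C|z|^{16-j}$ for $j\le2$, and $\nabla G\cdot(K+\nabla^\perp\Psi)=0$. Since $\int z'd\mu=0$,
\[
\frac d{dt}\int G\,d\mu=\int(\pa_tG+\gamma_i\mathbf c\cdot\nabla G)\,d\mu+\gamma_i\iint k(z,z')\,d\mu\,d\mu,
\]
with $k(z,z')=\nabla G(z)\cdot\big[K(z-z')-K(z)+z'\cdot\nabla K(z)\big]$. For $|z'|\le|z|$ we have
\[
|k(z,z')+k(z',z)|\le C|z|^{12}|z'|^2 .
\]
This follows from Taylor's formula if $|z'|\le|z|/2$, and from the oddness of $K$ otherwise. Hence $m_G=\int G\,d\mu$ satisfies $\dot m_G\le Cm_G+Ca^2m_G^{3/4}$. So $m_G\le Ca^8$, and the mass outside $B(0,a^{1/4}/8)$ is at most $Ca^4$.

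\emph{Step 3: the support.} Let $a^{1/4}/4\le|z|\le a^{1/4}$. Taylor's formula for $|z'|\le|z|/2$, and the $L^1$--$L^\infty$ bound on the Biot-Savart law for the rest, give
\[
|K*\mu-K|(z)\le CI|z|^{-3}+C(a^{-2}a^4)^{1/2}\le Ca .
\]
Along a particle path in this annulus, $\dot\varphi=\pa_t\Psi+\gamma_i\nabla\varphi\cdot(K*\mu-K+\mathbf c)=O(a^{1/4})$. So no particle reaches $|z|=a^{1/4}/2$. Finally, $\dot X_i=\int E\,d\mu=U_i+O(\Lambda a^2)$.
\end{proof}

\subsection{Subsolutions}

A \emph{subsolution} in $\Omega$ on $[0,T]$ is a smooth pair $(v,R)$ with the following properties.
\begin{itemize}
\item $v=K_\Omega[\curl v]$ and $\int\curl v=0$.
\item $R=\chi^2R_0$, with $\chi$ smooth and $R_0$ smooth, symmetric and positive definite.
\item $\curl v$ and $\chi$ are supported in a fixed compact subset of $\{|x|>25\}$.
\item For some smooth $p$ and some constant $\mathcal E$,
\begin{equation}\label{eq:sub}
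\pa_tv+\dive(v\otimes v+R)+\nabla p=0,\qquad\|v(t)\|_2^2+\int\tr R(t)=2\mathcal E .
\end{equation}
\end{itemize}
Subsolutions in $\OMep$ are defined by the scaling $(t,x)\mapsto(t/\ep,x/\ep)$.

\begin{theorem}\label{th:real}
Let $(v,R)$ be a subsolution on $[0,T]$. There are smooth solutions $u_n$ of \eqref{eq:Euler} in $\Omega$, with compactly supported vorticity and zero circulation, such that $\|u_n\|_2^2\to2\mathcal E$ and $u_n(t)\rightharpoonup v(t)$ weakly in $L^2$, uniformly for $t$ in compact subsets of $[0,T)$.
\end{theorem}

\section{A subsolution driven by the drag}\label{sec:drag}

\begin{proposition}\label{prop:drag}
Assume \eqref{hyp}. There are $T,c_0,C_0>0$ such that, for every $t_0\in(0,T]$ and all $\ep$ small in terms of $t_0$, there is a subsolution in $\OMep$ on $[0,2T]$ with
\[
\|v(0)-u_0\|_2^2+\int\tr R(0)\le C_0t_0^2,\qquad\int\tr R(t)\ge c_0(t+t_0)^2 .
\]
\end{proposition}

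\begin{proof}
After a rotation, $u_0(0)=Ue_1$ with $U>0$.

\emph{Step 1: a distributed drag.} Let $\varphi\ge0$ be smooth and radial, with support in $B(0,1)$ and integral $1$, and put $\varphi_r=r^{-2}\varphi(\cdot/r)$. For constants $c_1,c_2\in(0,1)$, set
\[
r(t)=c_1(t+t_0),\qquad F(t)=c_2r(t),\qquad g=-F\varphi_re_1 .
\]
Let $(\bar v,\bar p)$ be the smooth solution of the Euler equations in $\R^2$ with force $g$ and datum $u_0$. Since $\|g\|_2=Cc_2$, the energy estimate gives $\|\bar v-\uE\|_2\le Cc_2t$. Hence $|\int\varphi_r(\bar v-\uE)|\le Cc_2/c_1$. If $T$ and $c_2/c_1$ are small, then $\int\varphi_r\bar v_1\ge U/2$ on $[0,2T]$, and
\begin{equation}\label{eq:loss}
\frac d{dt}\,\frac12\|\bar v\|_2^2\le-\frac U2F .
\end{equation}
Let $m(\rho)=\int_{B(0,\rho)}\varphi$. The symmetric matrix field
\[
S_1=F\,\frac{m(|x|/r)-1}{2\pi|x|^2}\begin{pmatrix}x_1&x_2\\x_2&-x_1\end{pmatrix}
\]
is supported in $\overline{B(0,r)}$. It satisfies $\dive S_1=-g$ for $x\ne0$, and $\|S_1\|_1\le CFr$.

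\emph{Step 2: transfer of the drag to the disk.} From now on, constants in $O(\cdot)$ may depend on $t_0$. In polar coordinates $(\rho,\theta)$, let
\[
\psi_*=(12\pi)^{-1/2}\big[(\rho^2-\rho^{-2})\cos2\theta+(\rho^3-\rho^{-3})\cos3\theta\big].
\]
The field $v_{\rm in}=\nabla^\perp\psi_{\rm in}$, with $\psi_{\rm in}=\sqrt{\ep F}\,\psi_*(x/\ep)$, is a potential flow $\nabla\phi$ tangent to the disk. It solves \eqref{eq:Euler} with $p_{\rm in}=-\pa_t\phi-|v_{\rm in}|^2/2$. The potential $\phi$ contains only the angular modes $2$ and $3$. So the force on the disk is
\begin{equation}\label{eq:force}
-\int_{|x|=\ep}p_{\rm in}\frac x{|x|}=\frac F{24\pi}\int_0^{2\pi}(4\cos2\theta+6\cos3\theta)^2(\cos\theta,\sin\theta)\,d\theta=Fe_1 .
\end{equation}

Let $\chi_\ep=\chi_1(x/\ep)$ be a radial cut-off, equal to $1$ on $B(0,30\ep)$ and supported in $B(0,31\ep)$. Write $\bar v=\nabla^\perp\bar\psi$, with the normalization $\int\chi_\ep\bar\psi=0$. Define
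\[
\psi=(1-\chi_\ep)\bar\psi+\chi_\ep\psi_{\rm in},\qquad v=\nabla^\perp\psi,\qquad p=(1-\chi_\ep)\bar p+\chi_\ep p_{\rm in},
\]
and extend $\psi$ by zero in the disk. Then $\|v-\bar v\|_2=O(\sqrt\ep)$ and $\int(\psi-\bar\psi)=0$. In particular, $v-\bar v$ has zero momentum and zero angular momentum. The field
\[
f=\pa_tv+\dive(v\otimes v)+\nabla p+\dive\big((1-\chi_\ep)S_1\big)
\]
is supported in $\{30\ep\le|x|\le31\ep\}$ and is $O(\ep^{-2})$. Compare with the equation for $\bar v$ and integrate. By \eqref{eq:force}, $\int f=\int g+Fe_1=0$. The pressure exerts no torque on a disk, so also $\int x^\perp\cdot f=0$.

Let $\mathcal B$ be the Bogovski\u{\i} operator of the annulus $\{29\ep<|x|<32\ep\}$. It is a linear right inverse of the divergence on functions of zero mean, it maps $C_c^\infty$ to $C_c^\infty$, and it gains one derivative in $L^2$ \cite[Section III.3]{Galdi}. Put $A=-\mathcal Bf$, row by row. Then $\int(A_{12}-A_{21})=0$, so we can define $h=\mathcal B(A_{12}-A_{21})$. Subtracting from $A$ the matrix with rows $\nabla^\perp h_1$ and $\nabla^\perp h_2$ gives a symmetric $S_2$ with $\dive S_2=-f$. By scaling, $\|S_2\|_1=O(\ep)$.

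Thus $S=(1-\chi_\ep)S_1+S_2$ satisfies the first equation in \eqref{eq:sub}, and
\[
\|S\|_1\le Cc_1^2c_2(t+t_0)^2+O(\ep).
\]

\emph{Step 3: the energy.} By \eqref{eq:loss},
\[
E(t):=\frac U4c_1c_2t_0^2+\frac12\|v(0)\|_2^2-\frac12\|v(t)\|_2^2\ge\frac U4c_1c_2(t+t_0)^2-O(\sqrt\ep).
\]
We fix $c_1$ small, and then $c_2$, so that $E\ge4\|S\|_1$ for small $\ep$. Let $\chi\in C_c^\infty(\{|x|>25\ep\})$ equal $1$ on the support of $S$. Set
\[
R=\chi^2\Big(S+b(t)\sqrt{|S|^2+\delta^2}\;{\rm Id}\Big),
\]
where $b(t)$ is determined by $\int\tr R=2E$. For small $\delta>0$ we have $b>1$, so the bracket is positive definite. Since $R-S$ is a multiple of the identity, it only changes the pressure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Euler}]
Apply Theorem~\ref{th:real} to this subsolution. Uniformly on $[0,T]$,
\[
\|u_n(t)-\uE(t)\|_2^2\longrightarrow\|v(t)-\uE(t)\|_2^2+\int\tr R(t).
\]
For large $n$, the left side is at most $2C_0t_0^2$ at $t=0$, and at least $c_0t^2/2$ on $[0,T]$. It remains to let $t_0=t_0(\ep)$ tend to zero slowly enough.
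\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:NS}]
Fix $\ep$. It suffices to show that $\sup_{t\le T}\|u^{\nu,\ep}-u^\ep\|_2\to0$ as $\nu\to0$.

In case (a) we take the datum $u^\ep(0)$ and argue as in \cite{IP}. The difference $W=u^{\nu,\ep}-u^\ep$ satisfies, in integrated form,
\[
\frac12\frac d{dt}\|W\|_2^2\le\|\nabla u^\ep\|_\infty\|W\|_2^2+\frac\nu2\|Du^\ep\|_2^2+\frac\alpha4\int_{\pa\OMep}|u^\ep|^2 .
\]
Gr\"onwall's lemma concludes. Case (b) is (K) after scaling.

In case (c), write $u^\ep=\nabla^\perp\psi$ with $\psi=0$ on $\pa\OMep$. Set $u^{\nu,\ep}=\nabla^\perp\big(\eta((|x|-\ep)/\sqrt\nu)\,\psi\big)$, where $\eta$ vanishes near $0$ and equals $1$ on $[1,\infty)$. With the pressure of $u^\ep$, the residual in \eqref{eq:NS} is bounded in the layer of width $\sqrt\nu$ and equals $-\nu\Delta u^\ep$ elsewhere. Its $L^2$ norm is $O(\nu^{1/4})$.
\end{proof}

\section{Reduction to a controlled system of point vortices}\label{sec:lattice}

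We now fix a subsolution in $\Omega=\Omega^1$, and an annulus $\cO=\{20<|x|<\rho_0\}$ that contains the supports of $\curl v$ and $\chi$. Let $n$ be a large integer and set
\[
\sigma=\frac1n,\qquad\Gamma=\sqrt{2\pi\sigma},\qquad L=n^3 .
\]
We will use further parameters
\[
M,\quad1/d,\quad T/\Delta t,\quad L_*,\quad1/\delta,\quad1/\ell_0,\quad1/a .
\]
Each is a power of $n$. The exponents are chosen in this order, each large in terms of the previous ones, and then $n\to\infty$. The constants $c,C$ do not depend on $n$. The letter $Q$ stands for powers of $n$ whose exponents depend only on those of $M$ and $d$. In particular, we may assume that $Q\Delta t\to0$ and $Q(\Delta t)^{-2}L_*^{-1/10}\to0$ for each of the finitely many $Q$ that occur.

\subsection{Waves}\label{sec:waves}

Let $\|f\|_*=\sup\{\int f\cdot\phi:\ \|\phi\|_{W^{1,1}(\R^2)}\le1\}$.

\begin{lemma}\label{lem:waves}
There are smooth $\varpi$ and $j$, supported in a fixed compact subset of $\cO$, with $\int\varpi=0$ and $\pa_t\varpi+\dive j=0$, such that $\bar u=K_\Omega[\varpi]$ satisfies
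\begin{equation}\label{eq:waves}
\|j-\varpi\bar u\|_*\le Cn^{-6},\qquad\tfrac12\|\bar u\|_2^2=\mathcal E+O(1/n),\qquad\bar u(t)\rightharpoonup v(t),
\end{equation}
uniformly in $t$. Moreover,
\[
\|\bar u\|_\infty\le C,\qquad\|\varpi\|_\infty\le Cn^{15},\qquad\|\varpi e\|_*\le C\|e\|_{C^1(\cO)}
\]
for every vector field $e$. Each $C^k$ norm of $\varpi$ and $j$ is bounded by a power of $n$.
\end{lemma}

\begin{proof}
Let $\Phi(t,\cdot)$ be the inverse of the flow of $v$. On the support of $\chi$, the matrix $\nabla\Phi R_0\nabla\Phi^T$ stays in a compact set of positive definite matrices. On such a set, Nash's lemma \cite{Nash} writes every matrix $A$ as a finite sum $\sum c_l(A)^2k_l^\perp\otimes k_l^\perp$, with fixed vectors $k_l\ne0$ and smooth functions $c_l$. With the phases $\phi_l=k_l\cdot\Phi$, which are transported by $v$, this gives
\[
R=\sum R_l,\qquad R_l=a_l^2\,\nabla^\perp\phi_l\otimes\nabla^\perp\phi_l,
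\]
where the $a_l$ are smooth and supported in the support of $\chi$.

Take smooth $1$-periodic functions $g_l$ with disjoint supports and $\int_0^1g_l^2=1$. Let $G_l$ be a primitive of $g_l^2-1$. With $\mu=n^9$, $\kappa=n^{15}$ and $\vartheta=\mu t+nx_1$, define
\[
\Psi=\frac{\sqrt2}\kappa\sum g_l(\vartheta)a_l\sin(\kappa\phi_l),\qquad w=\nabla^\perp\Psi,\qquad z=-\frac1\mu\sum\dive\big(G_l(\vartheta)R_l\big),
\]
\[
\varpi=\curl(v+w+z),\qquad j=v\curl v+\Big(\pa_tw+\pa_tz-\dive R-\nabla\big(v\cdot w+\tfrac12|w|^2\big)\Big)^\perp .
\]
The continuity equation follows from \eqref{eq:sub}. The bound on $\varpi e$ follows by integration by parts, since $w+z$ is bounded. We have $\bar u=v+w+K_\Omega[\curl z]$ and $\|\curl z\|_{C^1}\le Cn^{-6}$. So, up to $O(n^{-6})$ in $\|\cdot\|_*$,
\[
j-\varpi\bar u=\Big(\nabla^\perp(\pa_t\Psi+v\cdot\nabla\Psi)+2w\cdot\nabla v+\pa_tz+\dive(w\otimes w-R)\Big)^\perp .
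\]
The first two terms have norms $O(\mu/\kappa)$ and $O(1/\kappa)$. Next,
\[
w\otimes w=\sum g_l^2(\vartheta)R_l\big(1+\cos2\kappa\phi_l\big)+O(n/\kappa).
\]
Since $R_l\nabla\phi_l=0$, the terms with a cosine contribute $O(n^2/\kappa)$. The sum $\sum\dive((g_l^2-1)R_l)$ cancels $\pa_tz$ up to $O(1/\mu)$. This proves the first bound in \eqref{eq:waves}.

An integration by parts in $x_1$ gives $\|w\|_2^2=\int\tr R+O(1/n)$. The remaining claims follow because $\Psi=O(1/\kappa)$.
\end{proof}

\subsection{The vortices}\label{sec:vortices}

We introduce three families of vortices, with circulations $\gamma_i$ and reference positions $Y_i(t)$. All come in close pairs, for a reason explained by \eqref{eq:strain} below. Put
\[
s=d^{11/4},\qquad\varrho=d^{20},\qquad h=d^{1/6}.
\]

\emph{The lattice $\cL$.} By Bogovski\u{\i}'s formula there is $P_0\in C_c^\infty(\cO)$ with $-\dive P_0=\varpi(0)$. Let $P=P_0+\int_0^tj$, so that $-\dive P=\varpi$. For large $M$, the map $\Xi_t={\rm id}+P/M$ is a diffeomorphism of $\cO$, close to the identity in $C^2$ in $(t,x)$. The functions
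\[
\varpi_M=M(\det\nabla\Xi^{-1}-1),\qquad j_M=(j\circ\Xi^{-1})\det\nabla\Xi^{-1}
\]
differ from $\varpi$ and $j$ by a fixed power of $n$ divided by $M$. We choose $M$ so that these differences are at most $n^{-50}$.

Let $\mathbb L$ be the lattice generated by $df_\pm$, where $f_\pm=(\pm\frac12,1)$. Its cell has area $d^2$. Given $b$ in a cell, call $y\in\mathbb L\cap\cO$ \emph{bad} if $\Xi_t(y)$ comes within $d^{5/2}$ of $b+\mathbb L$ at some time. The curve $t\mapsto\Xi_t(y)$ has length at most $1$, so $y$ is bad for a fraction $O(d^{1/2})$ of the values of $b$. Fix $b$ such that only a fraction $O(d^{1/2})$ of the sites are bad.

For each $y\in\mathbb L\cap\cO$, place two vortices of circulation $-Md^2/2$ at
\[
y+b\quad\text{and}\quad y+b+s(1,1).
\]
For each $y$ that is not bad, place two vortices at
\[
\Xi_t(y)\quad\text{and}\quad\Xi_t(y)+s(1,-1).
\]
They have a common circulation $(1+O(d^{1/2}))Md^2/2$, chosen so that $\sum_\cL\gamma_i=0$. Comparison with Riemann sums gives
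\begin{equation}\label{eq:quad}
\Big|\sum_\cL\gamma_i\phi(Y_i)-\int\varpi_M\phi\Big|+\Big|\sum_\cL\gamma_i\dot Y_i\,\phi(Y_i)-\int j_M\phi\Big|\le CMd^{1/2}\|\phi\|_{W^{1,\infty}},
\end{equation}
where the norm is taken on a neighborhood of $\overline\cO$.

\emph{The anchors.} Let $\nn$ be one of the three upward unit vectors along $f_+$, $f_-$ and $f_++f_-$. Place vortices of circulation $n^{-3}$ at $L\nn$ and $L\nn+(1,-1)$. Place vortices of circulation $-n^{-3}$ at $-L\nn$ and $-L\nn+(1,1)$. The lattice and these twelve anchors form the set $\cI$, which has $N\le Cd^{-2}$ elements.

\emph{The probes.} Let $t_k=k\Delta t$. For every $k$ with $t_k<T$ and every $i\in\cI$, choose two upward half-lines from $Y_i(t_k)$, as follows.
\begin{itemize}
\item They make angles at most $30^\circ$ with the vertical, and at least $5^\circ$ with each other.
\item They stay at distance at least $4$ from the origin, $10\varrho$ from the other lattice points $Y_j(t_k)$, and $1/5$ from the other anchors.
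\item If $i$ is an anchor, they miss $B(0,\rho_0+2)$.
\end{itemize}
The last two conditions exclude one arc of directions shorter than $25^\circ$, and a set of measure $o(1)$. So we can also arrange that all the half-lines meet the circle $|x|=L_*$ at points at least $L_*^{1/2}$ apart. At each of these points place a \emph{probe} of circulation $\gamma_*=L_*^{-3/2}$. Place its partner, of circulation $-\gamma_*$, at the offset $(1,1)$. There are at most $Q/\Delta t$ probes.

A configuration $X$ of all these vortices is \emph{regular at time $t$} if
\[
|X_i-Y_i(t)|\le\varrho\quad(i\in\cL),\qquad|X_i-Y_i|\le n^{-1/2}\quad(i\notin\cL).
\]

\begin{lemma}\label{lem:L2}
Let $X$ be regular at time $t$. Let $\mu_i\le a^{-2}$ be probability densities supported in $B(X_i,a^{1/4})$. Then
\[
\Big\|K_\Omega\Big[\sum\gamma_i\mu_i\Big]-\bar u(t)\Big\|_2\le\frac1n .
\]
Moreover, $|H(X)-H(X')|\le C/n$ for any two configurations that are regular, possibly at different times.
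\end{lemma}

\begin{proof}
The anchors and the probes have zero total circulation, and they contribute $O(n^{-3}\sqrt{\ln n})$.

For the lattice, write $K=K^h+K_h$, where $K^h$ is a radial mollification of $K$ at scale $h$. The kernel $K_h$ is odd, vanishes for $|x|\ge h$, and is bounded by $1/|x|$. Each $K_h*\mu_i$ has $L^2$ norm $O(\sqrt{\ln n})$, and its support meets $O(h^2/d^2)$ of the others. So these terms contribute $O(Mh\sqrt{\ln n})$.

By \eqref{eq:quad} and $\sum_\cL\gamma_i=0$, the field produced through the kernel $K^h+K^\sharp$ equals
\begin{equation}\label{eq:far}
K_\Omega[\varpi_M](x)+O\big(Md^{1/6}|x|^{-2}\big).
\end{equation}
This proves the first claim. The second follows from the first, applied to blobs, and from \eqref{eq:waves}.
\end{proof}

Let $X$ be regular, let $j$ be in $\cI$ or a probe, and let $U$ be the velocity field of all the other vortices and all the images. We claim that
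\begin{equation}\label{eq:strain}
\e\cdot\nabla U(X_j)\,\e\ge c\,|\nabla U(X_j)|\ge c\gamma_*
\end{equation}
for every unit vector $\e$ within $40^\circ$ of the vertical axis.

Indeed, the offsets were chosen so that the strain produced by the partner of $j$ stretches the vertical direction. This strain dominates all the rest.
\begin{itemize}
\item On the lattice it has size $Md^2/s^2=Md^{-7/2}$, and the rest is $O(Md^{-3})$.
\item At an anchor it has size $n^{-3}$. The rest is $O(L^{-2})$, because the field of the lattice is harmonic and bounded in $L^2$ outside $B(0,\rho_0+1)$.
\item At a probe it has size $\gamma_*$, and the rest is $O(QL_*^{-3}+Q\gamma_*/(L_*\Delta t))$.
\end{itemize}
In the same way, $U_i=O(n^{-3})$ for the anchors, and $U_i=O(\gamma_*)$ for the probes and their partners.

\subsection{Struts}

We say that the \emph{strut} $\{i,j\}$ is active when $X$ solves
\begin{equation}\label{eq:strut}
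\begin{aligned}
\gamma_i\dot X_i&=\gamma_iU_i+\Gamma^2K(X_i-X_j),\\
\gamma_j\dot X_j&=\gamma_jU_j+\Gamma^2K(X_j-X_i),
\end{aligned}
\qquad\dot X_l=U_l\quad(l\ne i,j).
\end{equation}
This will turn out to be the mean effect of a dipole that shuttles between $X_i$ and $X_j$.

A pair $\{i,j\}$ is \emph{visible} if the segment $[X_i,X_j]$ makes an angle at most $30^\circ$ with the vertical and avoids $B(0,3)$. It is \emph{free} if the angle is at most $35^\circ$, the segment avoids $B(0,2)$, and no other vortex is within $4\varrho$ of it. If $X$ is regular at time $t_k$, then $i$ forms a free pair with each of the two probes attached to $(k,i)$.

The next lemma shows that free struts are strong enough to keep the lattice on its reference paths.

\begin{lemma}\label{lem:dual}
Let $X$ be regular at time $t$. The graph of free pairs in $\cI$ is connected. Let $(V_i)_{i\in\cI}$ be vectors that vanish on the anchors. Let $m$ be the maximum of $0$ and of the numbers
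\[
-\frac{(V_i-V_j)\cdot(X_i-X_j)}{|X_i-X_j|^2},
\]
over the free pairs in $\cI$ with at least one end in $\cL$. Then
\[
\max|V_i|\le CLm,\qquad\Big|\sum_\cL\gamma_iV_i^\perp\cdot\big(U_i(X)-\dot Y_i(t)\big)\Big|\le Cn^{-2}m .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: visible pairs.} Take a visible pair in $\cI$. If a third vortex is within $4\varrho$ of the segment, insert it between the two ends, and repeat with the new segments. Mutual distances are at least $s\gg N\varrho$. So the projections of the inserted vortices on the original segment are strictly ordered, and the process stops after at most $N$ insertions. We obtain a chain of free pairs, whose directions differ from the original one by $O(N\varrho/s)$. Summing along the chain gives
\begin{equation}\label{eq:vis}
(V_i-V_j)\cdot\frac{X_i-X_j}{|X_i-X_j|}\ge-2m|X_i-X_j|-d^{10}\max|V_l| .
\end{equation}

Of the three lines through a lattice vortex in the directions $f_+$, $f_-$, $f_++f_-$, at most one meets $B(0,4)$. So the vortex sees the anchors at both ends of two of these lines, and \eqref{eq:vis} yields $\max|V_i|\le CLm$. A lattice vortex near $(21,0)$ sees all the anchors, so the graph is connected.

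We may now assume that $m=1$. In what follows we replace $X_i$ by $Y_i$ for $i\in\cL$. The resulting errors are negligible because $\varrho=d^{20}$.

\emph{Step 2: interpolation.} Triangulate $b+\mathbb L$ by the edges $df_+$, $df_-$ and $d(f_++f_-)$. Let $V$ be the piecewise affine field that equals $V_i$ at the nodes $y+b$ occupied by a vortex, and $0$ at the other nodes.

Follow a mesh line in one of the three directions $f$. By \eqref{eq:vis}, the increments of $V\cdot f$ are at least $-Cd$, except on at most four edges, where they are $O(L)$. They sum to zero, so their absolute values sum to $O(L)$. There are $O(1/d)$ relevant lines. On each triangle, the three increments determine the symmetric gradient $DV$. Hence $\|DV\|_1\le CL$.

Korn's inequality in $L^p(\R^2)$ and an inverse estimate give
\[
\|\nabla V\|_1\le C_p\|DV\|_p\le C_p\,d^{-2(1-1/p)}\|DV\|_1 .
\]
Fix $p>1$ such that $d^{-2(1-1/p)}\le n$. Then
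\begin{equation}\label{eq:BV}
\|V\|_{W^{1,1}}\le Cn^4 .
\end{equation}

Let $o_i=\max\{|V_j-V(Y_i)|:\ |Y_j-Y_i|\le d\}$. For the $O(1/d)$ vortices within $Cd$ of $\pa\cO$, we use $o_i\le CL$. For the others, apply \eqref{eq:vis} to $j$ and the nodes nearest to the four points $Y_j\pm100df_+$ and $Y_j\pm100df_-$. This gives
\[
o_i\le Cd+C\osc_{B(Y_i,Cd)}V\le Cd+\frac Cd\int_{B(Y_i,C'd)}|\nabla V| .
\]
Let $V^h$ be the mollification of $V$ at scale $h$. Since $\|V-V^h\|_1\le h\|\nabla V\|_1$, we get
\begin{equation}\label{eq:osc}
\sum_\cL o_i\le\frac{Cn^4}d,\qquad d^2\sum_\cL|V_i-V^h(Y_i)|\le Cn^4h .
\end{equation}

\emph{Step 3: the sum.} Split $K=K^h+K_h$ in the interactions within $\cL$. Since $K_h$ is odd, its contribution is
\[
\frac12\sum_{i\ne j}\gamma_i\gamma_j(V_i-V_j)^\perp\cdot K_h(Y_i-Y_j).
\]
The pairs at distance at least $d/10$ give $O(LM^2h)$. Each vortex belongs to $O(1)$ closer pairs. By \eqref{eq:osc}, these give
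\[
O\Big(M^2d^4s^{-1}\sum o_i\Big)=O(n^4M^2d^{1/4}).
\]

By \eqref{eq:far}, the rest of $U_i$ is $(K_\Omega[\varpi_M]+e)(Y_i)+O(Md^{1/6})$. Here $e$ is the field of the anchors and the probes, and $\|e\|_{C^1(\cO)}\le Cn^{-6}$. We replace $V_i$ by $V^h(Y_i)$, using \eqref{eq:osc}, and then apply \eqref{eq:quad}. The sum becomes
\[
\int(V^h)^\perp\cdot\Big(\varpi_M\big(K_\Omega[\varpi_M]+e\big)-j_M\Big).
\]
All the errors so far are bounded by $M^2d^{1/6}$ times a fixed power of $n$. They are $O(n^{-2})$ by the choice of $d$. By Lemma~\ref{lem:waves}, the bracket is $O(n^{-6})$ in the norm $\|\cdot\|_*$. We conclude by \eqref{eq:BV}.
\end{proof}

\subsection{The nominal motion}

We define a solution $\bar X$ of \eqref{eq:strut}, with $\bar X(0)=Y(0)$, by prescribing the active strut. Each \emph{step} $[t_k,t_{k+1}]$ is divided into \emph{phases}.

First, for every $i\in\cI$ and each of the two probes $f$ attached to $(k,i)$, the strut $\{i,f\}$ is active for a time
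\[
\theta=L_*^{-3/5}.
\]
These phases last less than $(\Delta t)^2$ in total. For the rest of the step, we activate a pair that attains the maximum $m$ in Lemma~\ref{lem:dual}, for the configuration $\bar X(t_k)$ and the vectors defined by
\[
V_i^\perp=\big(\bar X_i(t_k)-Y_i(t_k)\big)/\gamma_i,\qquad i\in\cL .
\]

Let $\Theta_k=\sum_\cL|\bar X_i-Y_i|^2(t_k)$. As long as $\bar X$ is regular, Taylor's formula and Lemma~\ref{lem:dual} give
\[
\Theta_{k+1}\le\Theta_k+2\Delta t\,(Cn^{-2}-\sigma)m+Q(\Delta t)^2,\qquad m\ge\Theta_k^{1/2}/Q .
\]
Since $\sigma=1/n$, it follows that $\Theta_k^{1/2}\le Q\Delta t\ll\varrho$. An anchor moves with speed at most $Cn^{-3}+C\sigma n^3/L\le C/n$. A probe, or its partner, moves in total by at most $C\gamma_*+C\sigma\theta/(\gamma_*L_*)\le L_*^{-1/10}$.

Thus $\bar X(t)$ is regular on $[0,T]$, with a wide margin. Within a step, every vortex moves by $o(\varrho)$.

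\section{Construction of the exact solution}\label{sec:dipole}

In this section, $O^*(\cdot)$ allows a factor that is a power of $n$, with an exponent that does not depend on those of $\ell_0$ and $a$.

\subsection{The dipole and its itinerary}

We put a blob at each of the vortices of Subsection~\ref{sec:vortices}. We add two blobs with circulations $\pm\Gamma$ and centers $Z_\pm$. Write
\[
Z=\tfrac12(Z_++Z_-),\qquad Z_+-Z_-=\ell\,\e^\perp,\qquad|\e|=1 .
\]
An isolated dipole of point vortices travels with velocity $\Gamma\e/(2\pi\ell)$. Define
\[
\bar\ell(t)=\ell_0\exp\Big(\frac{H(\bar X(0))-H(\bar X(t))}\sigma\Big).
\]
By Lemma~\ref{lem:L2}, $\bar\ell$ is comparable to $\ell_0$.

The \emph{itinerary} is the following finite sequence of vortices. A phase of $\bar X$ with strut $\{i,j\}$ and duration $t_*$ is replaced by round trips between $i$ and $j$. Their number is the integer part of
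\begin{equation}\label{eq:count}
\frac{\Gamma\,t_*}{4\pi\,\bar\ell\,|\bar X_i-\bar X_j|},
\end{equation}
evaluated at the beginning of the phase. Consecutive phases are joined by walks of at most $Q$ edges. By Lemma~\ref{lem:dual}, we can arrange that all the edges used in step $k$ are free for $\bar X(t_k)$.

A \emph{flight} from $i$ to $j$ with \emph{aim} $\beta\in[-1,1]$ starts at a time when
\[
(X_i-Z)\cdot\e=-\sqrt{\ell_0},\qquad|(X_i-Z)\cdot\e^\perp|\le\ell,
\]
and the angle from $X_j-Z$ to $\e$ is $\beta\varrho/(10L_*)$. It ends when $(X_j-Z)\cdot\e=\sqrt{\ell_0}$.

An \emph{encounter} with $j$ is a time interval of length $O^*(\ell_0^{3/2})$ between a flight to $j$ and a flight from $j$. During it, $|X_j-Z|$ decreases from about $\sqrt{\ell_0}$ to $O(\ell_0)$, stays $O(\ell_0)$, and then increases again, while $|X_j-Z_\pm|\ge c\ell_0$.

A solution is \emph{on schedule} up to a given time if, until then, it consists of flights and encounters in the order of the itinerary. We will show that such a solution satisfies, throughout its $k$-th step,
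\begin{equation}\label{eq:close}
|X_l-\bar X_l(t_k)|\le\varrho/10\quad\text{for all }l .
\end{equation}

Suppose that \eqref{eq:close} holds and that $\ell$ is comparable to $\ell_0$. Then Lemma~\ref{lem:conf} applies during flights and encounters. So $X$ and $Z_\pm$ solve the point vortex system up to an error $a$, and its Hamiltonian is conserved up to a negligible error. This Hamiltonian is
\[
H(X)+\sigma\ln\ell+\frac\Gamma{2\pi}\sum_l\gamma_l\ln\frac{|X_l-Z_-|}{|X_l-Z_+|}+O^*(\ell_0).
\]
We start with a flight and with $\ell(0)=\ell_0$. Hence
\begin{equation}\label{eq:ell}
\sigma\ln(\ell/\ell_0)=H(X(0))-H(X)+O^*(\sqrt{\ell_0})
\end{equation}
during flights. During encounters the error is $O(\Gamma n^{-3})=o(\sigma)$. By Lemma~\ref{lem:L2} and continuity, $\ell$ indeed remains comparable to $\ell_0$.

\subsection{Steering by one encounter}

\begin{lemma}\label{lem:bounce}
Consider a continuous family of solutions, indexed by a compact interval. Suppose that they are on schedule up to the start of a given flight from $i$ to $j$, and that they satisfy \eqref{eq:close} until then with $\varrho/20$ in place of $\varrho/10$. Suppose that the starting time is continuous in the parameter, and that the aims at the two endpoints are $-1$ and $1$.

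Then, on some subinterval, the solutions are on schedule up to the start of the next flight. Its starting time is again continuous, and its aims at the endpoints are $-1$ and $1$.
\end{lemma}

\begin{proof}
The idea is to trap $X_j$ at the front stagnation point of the dipole. The dipole then turns slowly, and we release $X_j$ when the heading is correct.

In the time considered, each $X_l$ moves by $O^*(\ell_0)$. For $l=j$ this follows from \eqref{eq:impulse} below. So \eqref{eq:close} persists.

\emph{Step 1: the flight.} The flight lasts $O^*(\ell_0)$. The logarithmic derivative of $Z_+-Z_-$ is
\[
O^*\big(1+|Z-X_i|^{-2}+|Z-X_j|^{-2}\big).
\]
So $\e$ and $\ln\ell$ change by $O^*(\sqrt{\ell_0})$. The path stays within $\varrho$ of the segment $[X_i,X_j]$, hence away from the other vortices and from the disk. The end of the flight is a transversal crossing, so its time is continuous in the parameter.

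Introduce the position of $X_j$ in the frame of the dipole,
\[
\zeta=x+iy=(X_j-Z)\,\overline{\e}/\ell .
\]
At the end of the flight, $y$ is large at the two endpoints, with opposite signs. Pass to a subinterval on which $|y|\le y_0$ at that time, with $y=\pm y_0$ at the endpoints. Here $y_0$ is a small constant.

\emph{Step 2: the reduced equation.} Let $q=\gamma_j/\Gamma$, so that $0<|q|\le n^{-2}$. Use the time $\tau$ given by $d\tau=\Gamma\,dt/(2\pi\ell^2)$. Since $K(z)=i/(2\pi\bar z)$, the mutual interaction of $Z_+$, $Z_-$ and $X_j$ gives
\[
\frac{(Z_+-Z_-)'}{Z_+-Z_-}=\frac{iq}{\bar\zeta^2+1/4},\qquad\zeta'=\mathbf b(\zeta):=-1+\frac{1+2qy}{\bar\zeta^2+1/4}.
\]
The other vortices add $O^*(\ell_0^2)$ to the first equation and $O^*(\ell_0^2)(1+|\zeta|)$ to the second.

For bounded $\zeta$ we need the leading term of this perturbation. In the frame of the dipole, the linear part of the external field is $z\mapsto|S|\,\mathbf s\,\bar z$, where $|S|$ is the strain rate, $\mathbf s=s_1+is_2$ and $|\mathbf s|=1$. It moves $X_j$ relative to $Z$, and it also deforms the dipole. Together these give
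\begin{equation}\label{eq:reduced}
\zeta'=\mathbf b(\zeta)+\eta\big(2x\,\mathbf s+o(1)\big),\qquad\eta=2\pi\ell^2|S|/\Gamma .
\end{equation}
During the encounter, $\eta$ is constant up to a factor $1+o(1)$. It lies between two negative powers of $n$. By \eqref{eq:strain}, $s_1\ge c$ whenever $\e$ is within $40^\circ$ of the vertical axis.

One checks that $\mathbf b=(1+2qy)\nabla^\perp J$, where
\[
J=\frac1{2q}\ln(1+2qy)+\ln\frac{|\zeta-i/2|}{|\zeta+i/2|}.
\]
The real axis is invariant, and $J$ vanishes on it. It contains two saddles, $\zeta_\pm=\pm\sqrt3/2$. The axis is the stable manifold of $\zeta_+$ and the unstable manifold of $\zeta_-$. In the limit $q=0$, the upper half of Kelvin's oval is an orbit $\mathcal C$ from $\zeta_+$ to $\zeta_-$. Along $\mathcal C$, the gradient of $J$ points out of the oval.

\emph{Step 3: capture.} Let $\mathcal R=\{|x-\zeta_+|\le r_0,\ |y|\le r_0\}$, where $r_0$ is a small constant. In the half-strip to the right of $\mathcal R$ we have $x'\le-c$ and $y'=\phi y+O^*(\ell_0^2x)$, with $0\le\phi\le Cx^{-3}$. So, if $y_0$ is small, all our trajectories enter $\mathcal R$ through its right side.

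The vector field points strictly inward on the vertical sides of $\mathcal R$, and strictly outward on the horizontal sides. The two endpoint trajectories leave in bounded time, one through the top and one through the bottom. Leaving through a given side after a stay shorter than $100/|q|$ is an open condition, and the duration of the stay is then continuous. By connectedness, there is a subinterval on which all trajectories leave through the top, after a stay in $[1/|q|,99/|q|]$, with the extreme values attained at the endpoints.

In $\mathcal R$, the heading $\e$ turns at the rate $q(1+O(r_0))$. So its angle at the exit varies by more than $4\pi$ over the subinterval. Pass to a further subinterval, on which this angle sweeps exactly the arc of $\pm1^\circ$ around the nominal direction of the next edge. Then $s_1\ge c$ at the exit.

\emph{Step 4: release.} We must show that $\zeta$ passes $\zeta_-$ on the outside of the oval. This is a computation of Melnikov type. Put the exit at $\tau=0$. In $\mathcal R$,
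\[
y'=\big(\sqrt3+O(r_0)\big)y+O(\eta),\qquad x'=-\big(\sqrt3+O(r_0)\big)(x-\zeta_+)+O(|y|+\eta).
\]
The stay is much longer than $\ln(1/\eta)$. Integrating the first equation backward and the second forward, we find
\[
|\zeta(\tau)-\zeta_+|\le Ce^\tau\quad\text{for }\ln\eta\le\tau\le0 .
\]
In particular, $J=O(\eta^2)$ at $\tau=\ln\eta$. By \eqref{eq:reduced},
\[
J'=\eta\,\nabla J\cdot\big(2x\,\mathbf s+o(1)\big).
\]
Hence $J=O(\eta)$ at the exit, and the trajectory converges to $\mathcal C$ on bounded time intervals as $n\to\infty$. Also, $\mathbf s$ changes by $o(1)$ over times of order $\ln(1/\eta)$.

Let $\mathcal A$ be the area between $\mathcal C$ and the axis, and let $\hat n$ be the outer normal. Along $\mathcal C$ we have $|\zeta'|=|\nabla J|$. The divergence theorem gives
\[
\int_{\mathcal C}\nabla J\cdot2x\,\mathbf s\,d\tau=\int_{\mathcal C}2x\,\mathbf s\cdot\hat n\,dl=2s_1\mathcal A .
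\]
Therefore, for every small constant $r_1$ and all large $n$, we have $s_1\mathcal A\eta\le J\le C\eta$ when the trajectory comes within distance $r_1$ of $\zeta_-$.

Near $\zeta_-$, use the coordinates $y$ and $g=J/y$. The function $g$ is smooth, and it is positive on the axis to the left of $\zeta_-$. We have
\[
y'=-\lambda y+O(\eta),\qquad g'=\lambda g+O(\eta),\qquad\text{with }\lambda=\lambda(\zeta)\in[1,2].
\]
As long as $J\ge s_1\mathcal A\eta/2$, we have $y>0$ and $g\ge c\eta/r_1$. For small $r_1$, $g$ therefore grows exponentially, and it reaches $r_1$ in a time $O(\ln(1/\eta))$. Over that time, $\int(y+g)\,d\tau\le Cr_1$, so $J$ changes by at most $Cr_1\eta$. If $r_1$ is small, the lower bound on $J$ thus persists.

The trajectory then follows the negative axis, with $x'\le-c$ and $y=o(1)$. It crosses $\ell x=-\sqrt{\ell_0}$ transversally.

\emph{Step 5: the new aim.} The time elapsed since the end of the flight is $O^*(\ell_0^{3/2})$, so this was an encounter. Since the exit from $\mathcal R$, the heading has changed by $o(1)$. Hence the angle that defines the next aim is continuous, and it is $\pm1^\circ+o(1)$ at the endpoints. A last restriction of the interval proves the lemma.
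\end{proof}

\subsection{The mean effect of the dipole}

Consider a solution on schedule, between the midpoint of a flight to $j$ and the midpoint of the next flight. The mutual interactions of $X_j$ and $Z_\pm$ conserve their total impulse. Thus
\begin{equation}\label{eq:impulse}
\frac d{dt}\big(\gamma_jX_j+\Gamma\ell\e^\perp\big)=\gamma_jU_j(X)+O^*(\ell_0),\qquad\dot X_l=U_l(X)+O^*(\ell_0)\quad(l\ne j).
\end{equation}
Here $U_l(X)$ does not include the dipole.

Let $r=|X_i-X_j|$. In a flight from $i$ to $j$ that is followed by an encounter, $\e=(X_j-X_i)/r+O^*(\sqrt{\ell_0})$. Up to errors $O^*(\ell_0^{3/2})$, a round trip therefore has the following effect.
\begin{itemize}
\item It lasts $4\pi\ell r/\Gamma$.
\item Besides the drift $U$, it adds $2\Gamma\ell(X_j-X_i)^\perp/r$ to $\gamma_jX_j$, and the opposite vector to $\gamma_iX_i$.
\end{itemize}
The ratio of these two quantities is $\Gamma^2K(X_j-X_i)$. So a round trip is one step of a consistent scheme for \eqref{eq:strut}. That system has Lipschitz constant at most $Q$, and $Q\Delta t\to0$. Hence, during a phase, $X$ solves \eqref{eq:strut} up to an error $O^*(\sqrt{\ell_0})$. The connecting walks take a time $O^*(\ell_0)$ and move $X$ by $O^*(\ell_0)$.

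Along \eqref{eq:strut}, the identity $\nabla_lH=\gamma_lU_l^\perp$ gives $\dot H=\sigma\dot r/r$. By \eqref{eq:ell}, the product $\ell r$ is therefore constant during a phase, up to a relative error $O^*(\sqrt{\ell_0})$. By \eqref{eq:count}, a phase of nominal duration $t_*$ actually lasts
\begin{equation}\label{eq:duration}
t_*\,\frac{\ell\,|X_i-X_j|}{\bar\ell\,|\bar X_i-\bar X_j|}+O^*(\sqrt{\ell_0}),
\end{equation}
where the quotient is evaluated at the beginning of the phase.

\subsection{Correction of the errors}

The motion $\bar X$ may be exponentially unstable, so the small errors above must be corrected at every step. This is the purpose of the probes. Moving a probe changes the direction of its strut, and so it changes continuously the push received by one vortex in one step.

For a probe $f$ attached to $(k,i)$, let $\nn_f$ be the unit vector from $\bar X_i$ to $\bar X_f$ at the beginning of its phase. Put
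\[
\lambda_{\max}=\delta L_*^{13/5},
\]
with $\delta$ so small that $\lambda_{\max}\le L_*^{-10}$. Our initial data depend on $\beta\in[-1,1]$ and on $\lambda=(\lambda_f)$ in the cube $\mathcal P=\{|\lambda_f|\le\lambda_{\max}\}$, as follows.
\begin{itemize}
\item The blobs of $\cI$ start at $Y_i(0)$.
\item The probe $f$ and its partner are translated by $\lambda_f\nn_f^\perp$.
\item The dipole has $\ell=\ell_0$, and it starts the first flight with aim $\beta$.
\end{itemize}
For every $(\beta,\lambda)$, the Euler flow is smooth and global. The centers $X_l$ and $Z_\pm$ depend continuously on $(\beta,\lambda)$ in $C^1([0,T+1])$.

We need a clock that is continuous even for solutions that are not on schedule. Let $\chi_0$ be smooth and nonincreasing, equal to $1$ on $[0,1/4]$ and to $0$ on $[1/2,\infty)$. Let $m_k$ be the number of flights before step $k$. Set
\[
\mathcal N(t)=\sum_l\int_0^t\Big|\frac d{dt'}\chi_0\Big(\frac{|Z-X_l|}{\sqrt{\ell_0}}\Big)\Big|\,dt',\qquad T_k=\int_0^{T+1}\min\big\{1,(2m_k-\mathcal N(t))_+\big\}\,dt .
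\]
Then $T_k$ is continuous in $(\beta,\lambda)$, and $T_0=0$. Each encounter increases $\mathcal N$ by exactly $2$, and flights leave it unchanged. So, if the solution is on schedule up to the start of step $k\ge1$, then $T_k$ lies in the last encounter before that step.

Let $f$ and $f'$ be the probes attached to $(k,i)$. Define $\lambda_f^*$ and $\lambda_{f'}^*$ by
\begin{equation}\label{eq:feedback}
\sigma\theta L_*^{-2}\big(\lambda_f^*\nn_f+\lambda_{f'}^*\nn_{f'}\big)=-\gamma_i\big(X_i(T_k)-\bar X_i(t_k)\big).
\end{equation}
Truncating these numbers to $[-\lambda_{\max},\lambda_{\max}]$ defines a continuous map
\[
\cT:[-1,1]\times\mathcal P\to\mathcal P .
\]
Note that $\sigma\theta L_*^{-2}\lambda_{\max}=\sigma\delta$ and $|\gamma_i|\ll\sigma$. So no truncation occurs if $|X_i(T_k)-\bar X_i(t_k)|\le2\delta$.

\begin{lemma}\label{lem:track}
Suppose that $|\lambda-\cT(\beta,\lambda)|<\ell_0$. As long as the solution is on schedule, it satisfies \eqref{eq:close} with $\varrho/20$ in place of $\varrho/10$. Its $k$-th step starts at a time $t_k+O(Q\delta)$.
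\end{lemma}

\begin{proof}
Let $\xi=X-\bar X$, where the two motions are compared at the same fraction of the same phase. We prove by induction on the phases that
\begin{itemize}
\item for $i\in\cI$, $|\xi_i|\le\delta$ at the start of each step, and $|\xi_i|\le Q\delta$ within it;
\item for each probe $f$, $|\xi_f-\lambda_f\nn_f^\perp|\le\delta L_*^{3/2}$, and the same holds for its partner.
\end{itemize}
These bounds imply the first claim. All errors $O^*(\sqrt{\ell_0})$ are negligible, by the choice of $\ell_0$.

\emph{Durations.} For the probes and their partners, $|\nabla_fH|\le C\gamma_*^2$. Their deviations change $H$ by at most $(Q/\Delta t)\gamma_*^2\lambda_{\max}\le\delta$. So \eqref{eq:ell} gives $\ell/\bar\ell=1+O(Q\delta)$. By \eqref{eq:duration}, the duration of the last phase of a step is off by at most $Q\delta\Delta t$.

In the phase of a probe $f$, the translation $\lambda_f\nn_f^\perp$ is orthogonal to the strut. The length of the strut is thus off by $O(\delta L_*^{3/2})$. The duration is off by $O(\theta\delta L_*^{1/2})=O(\delta L_*^{-1/10})$. The sum of all these errors over $[0,T]$ is at most $Q\delta$, which is the second claim.

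\emph{The probes.} The deviations change the velocity $U_f$ by $O(\gamma_*\lambda_{\max}+Q\delta)=O(\delta L_*^{11/10})$. The errors in the durations contribute less than this. In its own phase, a probe is pushed by about $\sigma L_*^{-1/10}$, with a relative error $O(\lambda_{\max}/L_*)$. This contributes $O(\sigma\delta L_*^{3/2})$. The total is $o(\delta L_*^{3/2})$, as required.

\emph{The vortices of $\cI$.} Over one step, $\xi_i$ changes by the following amounts.
\begin{itemize}
\item The deviations within $\cI$ contribute $O(Q\delta\Delta t)$.
\item The errors in the durations contribute $O(Q\delta\Delta t+Q\delta L_*^{-1/10})$.
\item The field of the displaced probes contributes $O(Q\gamma_*L_*^{-2}\lambda_{\max})=O(Q\delta L_*^{-9/10})$.
\item The strut $\{i,f\}$ adds $\theta\Gamma^2K(X_i-X_f)$ to $\gamma_iX_i$. The displacement of $f$ changes this vector by $\sigma\theta L_*^{-2}\lambda_f\nn_f+O(Q\delta L_*^{-1/10})$.
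\end{itemize}
The main terms in the last item move $X_i$ by at most $2\sigma\delta/|\gamma_i|$, which gives the bound within the step. By \eqref{eq:feedback}, they cancel the value of $\xi_i$ at the start of the step. All the other terms are $o(\delta)$. Hence $|\xi_i|\le\delta$ at the start of the next step.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:real}}

We use Browder's theorem \cite{Browder}. It states that, for a continuous map $\cT:[-1,1]\times\mathcal P\to\mathcal P$ with $\mathcal P$ a cube, the set $\{\lambda=\cT(\beta,\lambda)\}$ has a connected component that meets both $\{\beta=-1\}$ and $\{\beta=1\}$. The relatively open set $\{|\lambda-\cT(\beta,\lambda)|<\ell_0\}$ therefore contains a path from one of these faces to the other.

Along this path, the aim of the first flight runs from $-1$ to $1$. We apply Lemmas~\ref{lem:bounce} and \ref{lem:track} alternately, once for each encounter of the itinerary. After finitely many restrictions of the interval, we obtain a smooth Euler flow $u_n$ that is on schedule up to the time $T-o(1)$.

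At each such time $t$, the configuration $X(t)$ is regular at a time $t_k$ with $|t-t_k|\le2\Delta t$. The velocity induced by the two blobs of the dipole has squared $L^2$ norm at most
\[
C\Gamma^2\ln(1/a)\le C\,\frac{\ln n}n .
\]
By Lemmas~\ref{lem:conf} and \ref{lem:L2}, $\|u_n(t)-\bar u(t_k)\|_2\to0$, uniformly in $t$. The theorem now follows from \eqref{eq:waves}. \qed

\begin{remark}
Three questions remain open. First, we do not know whether the limit fails for unforced no-slip flows without assuming (K). Our Euler flows slip along the disk with speed of order $\ep^{-1/2}$, and one would have to control the resulting boundary layer for many turnover times. Second, we have not estimated $\nu_*(\ep)$, so the threshold between the regime of \cite{ILN09,LM16} and ours is not located. Third, the construction uses the freedom to perturb the initial velocity in $L^2$. It says nothing about data with a fixed smooth vorticity.
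\end{remark}

\end{document}
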